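\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\p}{\oplus}
\newcommand{\seq}{\subseteq}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\Fraisse}{Fra\"{\i}ss\'{e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dcl}{dcl}
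\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Extending partial isometries by stationary independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a \Fraisse\ class in a finite binary language, whose limit has a stationary independence relation, has the Hrushovski property if and only if the limit does not have the strict order property. In arbitrary finite relational languages, we prove the Hrushovski property whenever the independence relation is reversible. It follows that, over any distance monoid, a class of metric spaces which omits finitely many subspaces and is closed under free amalgamation has the Hrushovski property. For partially ordered, noncommutative monoids with involution, we determine exactly which such classes have the property.
\end{abstract}

\maketitle

\section{Introduction}

Hrushovski \cite{Hru} proved that every finite graph $A$ is an induced subgraph of a finite graph $B$ such that all partial automorphisms of $A$ extend to automorphisms of $B$. A class of finite structures has the \emph{Hrushovski property}, or EPPA, if the same can be done within the class. Herwig and Lascar \cite{HL} studied the property for classes defined by forbidden homomorphisms. It holds for relational free amalgamation classes by work of Hodkinson and Otto \cite{HO}, and for metric spaces by work of Solecki \cite{Sol}.

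Conant \cite{Con} proved the Hrushovski property for metric spaces over a semi-archimedean distance monoid, and for certain classes with omitted subspaces over an archimedean one. He asked whether it holds over every distance monoid, and under what conditions it holds for an amalgamation class omitting finitely many subspaces. Kone\v{c}n\'y \cite[Theorem 1.7]{Kon} answered the first question. His theorem allows partially ordered commutative semigroups, and forbidden families of cycles subject to four technical conditions. The general theorems of Hubi\v{c}ka, Kone\v{c}n\'y, and Ne\v{s}et\v{r}il \cite{HKN} reduce the Hrushovski property to a completion problem, which must then be solved for each class.

In this paper we show that, for binary structures, a canonical way to amalgamate is enough, and a definable order is the only obstruction. We begin with the consequence for metric spaces, in the setting of Jawhari, Misane, and Pouzet (see \cite{KP}), but without assuming completeness.

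\begin{definition}$~$
\begin{enumerate}[(1)]
\item An \textbf{involutive distance monoid} is a structure $\cR=(R,\p,\wedge,0,{}^*)$ such that $(R,\wedge)$ is a meet-semilattice with least element $0$, $(R,\p,0)$ is a monoid, $\p$ distributes over $\wedge$ on both sides, and $^*$ is an order-preserving involution with $(r\p s)^*=s^*\p r^*$.
\item An \textbf{$\cR$-metric space} is a set with an $R$-valued function $d$ such that $d(x,y)=0$ exactly when $x=y$, $d(y,x)=d(x,y)^*$, and $d(x,z)\leq d(x,y)\p d(y,z)$.
\item If two finite spaces $A,B$ agree on $A\cap B\neq\emptyset$, their \textbf{free amalgam} $A\otimes B$ is obtained by setting $d(x,y)=\bigwedge_{z\in A\cap B}d(x,z)\p d(z,y)$ for $x\in A$, $y\in B$, and identifying points at distance $0$.
\item A space is \textbf{$\cF$-free} if none of its subspaces is isometric to a member of $\cF$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex}$~$
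\begin{enumerate}[(1)]
\item The distance monoids of \cite{Con} are those with a linear order and $r^*=r$.
\item A distributive lattice with a least element is an example, with $\p=\vee$ and $r^*=r$. Here $0$ may be meet-reducible, a case set aside in \cite{Kon}.
\item Take $\{(0,0)\}\cup(0,\infty)^2$ with coordinatewise operations and $(r,s)^*=(s,r)$. This gives metric spaces without the symmetry axiom. Using $\{0,\infty\}^2$ instead gives partial orders.
\end{enumerate}
\end{example}

\begin{theorem}\label{thm:metric}
Let $\cR$ be an involutive distance monoid, and let $\cF$ be a class of finite $\cR$-metric spaces in which only finitely many distances occur. Suppose the class $\cK$ of finite $\cF$-free spaces is closed under $\otimes$. Then $\cK$ has the Hrushovski property if and only if, for every distance $r$ occurring in $\cK$, there is $n>0$ such that $r^*\leq nr$.
\end{theorem}

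The last condition is automatic for distance monoids. So Theorem \ref{thm:metric} contains the main theorem of \cite{Con} and its theorem on triangles of odd perimeter, and it settles Conant's second question for classes closed under free amalgamation. The proof uses very little about $\otimes$ beyond the following axioms of Tent and Ziegler \cite{TZ}. Given a group $G$ acting on a set $\Omega$, we write $G_C$ for the pointwise stabilizer of $C$, and $a\equiv_C b$ if the tuples $a,b$ are in the same $G_C$-orbit. Juxtaposition denotes union or concatenation. For a structure $M$ we take $G=\Aut(M)$.

\begin{definition}\label{def:sir}
A \textbf{stationary independence relation} is a $G$-invariant relation $X\ind_C Y$ on finite subsets of $\Omega$ such that:
\begin{enumerate}[$(i)$]
\item $X\ind_C Y$ implies $Y\ind_C X$;
\item $X\ind_C YZ$ if and only if $X\ind_C Y$ and $X\ind_{CY}Z$;
\item for all $a,C,Y$ there is $a'\equiv_C a$ with $a'\ind_C Y$, and $a'$ is unique up to $\equiv_{CY}$.
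\end{enumerate}
It is \textbf{reversible} if, for all tuples $a,b,c$, the conditions $a\ind_b c$ and $ab\equiv bc\equiv ac$ imply $ab\equiv ba$.
\end{definition}

Recall that $M$ has the \emph{strict order property} if some formula $\varphi(\bar x,\bar y)$ defines an infinite strictly increasing chain of sets $\varphi(M,a_0)\subsetneq\varphi(M,a_1)\subsetneq\cdots$. Our main results are the following.

\begin{theorem}\label{thm:binary}
Let $M$ be the limit of a \Fraisse\ class $\cK$ in a finite relational language of arity at most $2$, with a stationary independence relation $\ind$. The following are equivalent.
\begin{enumerate}[$(i)$]
\item $\cK$ has the Hrushovski property.
\item $M$ does not have the strict order property.
\item $\ind$ is reversible.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:rev}
Let $M$ be the limit of a \Fraisse\ class $\cK$ in a finite relational language. If $M$ has a reversible stationary independence relation, then $\cK$ has the Hrushovski property.
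\end{theorem}

We assume neither strong amalgamation nor a bound on the size of the minimal forbidden substructures. Free amalgamation is reversible, since the hypotheses force $a$ and $b$ to be freely amalgamated over their common entries. Thus Theorem \ref{thm:rev} also extends the result for free amalgamation classes. The usual consequence for automorphism groups follows.

\begin{corollary}
Under the assumptions of Theorem \ref{thm:rev}, $\Aut(M)$ has ample generics.
\end{corollary}
\begin{proof}
By \cite[Theorem 6.2]{KR}, it suffices to check joint embedding and cofinal amalgamation for members of $\cK$ equipped with $n$ partial automorphisms. Systems of total automorphisms are cofinal by Theorem \ref{thm:rev}. Two such systems extending a third (possibly empty) one are amalgamated by making them independent over it, and their automorphisms combine by Definition \ref{def:sir}$(iii)$.
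\end{proof}

In Section \ref{sec:graph} we construct finite symmetric graphs which can be taken apart along convex separators. This strengthens the locally acyclic extensions of Otto \cite{Ott2} (see also \cite{ABO}). The construction borrows the method of tilings of Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}, the separability argument of Haglund and \'Swi\k{a}tkowski \cite{HS}, and the idea of a hierarchy from Wise \cite{Wis}. In Section \ref{sec:rev} we reassemble such a graph inside $M$, one independent amalgam at a time. For this we add imaginaries, which play the role of the ball vertices in \cite{Kon}. Theorems \ref{thm:binary} and \ref{thm:metric} are proved in Sections \ref{sec:binary} and \ref{sec:metric}.

Some problems remain. We do not treat coherent extensions, infinite families $\cF$ involving infinitely many distances (some of which are covered in \cite{Kon}), or Conant's second question for classes with no stationary independence relation. In higher arity, we can answer the next question only when independent amalgams are pushouts (Remark \ref{rem:push}).

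\begin{question}
Are $(i)$ and $(ii)$ of Theorem \ref{thm:binary} equivalent in every finite relational language, given a stationary independence relation?
\end{question}

\section{Symmetric Graphs with Convex Separators}\label{sec:graph}

We identify sets of vertices with induced subgraphs. A \emph{hole} is an induced cycle of length at least $4$. A set $W$ is \emph{$L$-convex} if it contains every induced path of length at most $L$ whose ends are in $W$. Equivalently, two vertices of $W$ joined by a walk of length at most $L$, with inner vertices outside $W$, are equal or adjacent. Convexity is transitive and is preserved by intersections. A \emph{separation} of $Y$ is a pair $(Y_1,Y_2)$ with union $Y$ and no edges between $Y_1\setminus Y_2$ and $Y_2\setminus Y_1$. It is \emph{proper} if $Y_1,Y_2\neq Y$. If $Y_1\cap Y_2$ is $L$-convex in $Y$, then so are $Y_1$ and $Y_2$.

\begin{theorem}\label{thm:graph}
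Let $A$ be a nonempty finite set, and let $P$ be a set of partial bijections of $A$ which contains the identity and is closed under composition and inverses. For any $L\geq 3$, there are a finite graph $H$, containing $A$ as a clique, and a group $\Lambda$ acting on $H$ such that:
\begin{enumerate}[$(a)$]
\item every clique of $H$ is contained in $\lambda A$ for some $\lambda\in\Lambda$;
\item the restrictions of the elements $\lambda\in\Lambda$ to $A\cap\lambda^{-1}A$ are exactly the members of $P$;
\item every $Y\seq H$ which is not a clique has a proper separation $(Y_1,Y_2)$ with $Y_1\cap Y_2$ $L$-convex in $Y$.
\end{enumerate}
\end{theorem}

By $(c)$, $H$ has no holes of length at most $L$: a separator of a hole contains two nonadjacent vertices which bound an arc outside the separator.

Fix $L\geq 3$ for the rest of this section. A simplicial complex is \emph{large} if it is flag and has no holes of length at most $2L$. A subcomplex is \emph{convex} if it is full and its vertex set is $L$-convex.

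\begin{fact}[{\cite[Proposition 1.4, Corollary 7.5, Lemma 7.7]{JS}}]\label{fact:JS}
Let $X$ be a connected, simply connected, finite-dimensional complex with large vertex links. Then $X$ is large. Moreover, if all vertices of a nonempty simplex are at distance $n>0$ from a vertex $o$, then their common neighbors at distance $n-1$ from $o$ form a nonempty simplex.
\end{fact}

\begin{lemma}\label{lem:LG}
Let $X$ be as in Fact \ref{fact:JS} and let $Y$ be connected. Suppose $f\colon Y\to X$ is simplicial and maps the link of each vertex $y$ isomorphically onto a convex subcomplex of the link of $f(y)$. Then $Y$ is simply connected, and $f$ is an isomorphism onto a convex subcomplex.
\end{lemma}
\begin{proof}
The hypothesis implies that $Y$ is flag. We show by induction on $n$ that a walk $y_0\ldots y_n$, whose image $x_0\ldots x_n$ is not a geodesic, is homotopic to a shorter walk. We may assume $x_0\ldots x_{n-1}$ is a geodesic. If $x_{n-2}$ and $x_n$ are equal or adjacent, then so are $y_{n-2}$ and $y_n$, and we delete $y_{n-1}$. Otherwise, by Fact \ref{fact:JS}, $\dist(x_0,x_n)=n-1$, and $x_{n-1},x_n$ have a common neighbor $x$ at distance $n-2$ from $x_0$, which is adjacent to $x_{n-2}$. By convexity, $x=f(y)$ for a common neighbor $y$ of $y_{n-2},y_{n-1},y_n$. Replace $y_{n-1}$ by $y$, and apply induction to $y_0\ldots y_{n-2}y$.

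So $Y$ is simply connected and $f$ preserves distances. Identify $Y$ with its image, which is full, and glue two copies of $X$ along $Y$. The result is simply connected. Its links are large, because a hole in a doubled link which lies in neither copy contains two arcs of length greater than $L$. So the double is large. An induced path of length between $2$ and $L$, meeting $Y$ only in its ends, would double to a hole of length at most $2L$. Hence $Y$ is convex.
\end{proof}

We will obtain $H$ from a complex of cosets. Let $Q$ be a group generated by a finite set $J$ of involutions, and write $Q_K$ for the subgroup generated by $K\seq J$. Call $Q$ \emph{retractable} if, for each $K$, killing the generators outside $K$ defines a retraction $\rho_K\colon Q\to Q_K$. In this case $Q_K\cap Q_{K'}=Q_{K\cap K'}$. Moreover, finitely many pairwise intersecting left cosets of these subgroups have a common element. Indeed, if $u\in Q_K$ and $v\in Q_{K'}$ lie in one coset of $Q_{K''}$, then $\rho_K(v)$ lies in that coset and in $Q_{K\cap K'}$. The general case follows by translation and induction.

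\begin{definition}
Let $Q$ be retractable.
\begin{enumerate}[(1)]
\item The vertices of $\Sigma(Q)$ are the cosets $gQ_{J-e}$, for $e\in J$, and its simplices are the sets of cosets with a common element. The maximal simplices are the \textbf{chambers} $\Delta(g)=\{gQ_{J-e}:e\in J\}$.
\item For a subcomplex $Y$, let $T(Y)$ be the set of $g$ such that $\Delta(g)$ meets $Y$, and let $Y^+$ be the union of these chambers.
\item Given $T\seq Q$, let $e\in J$ send $g\in T$ to $ge$ if $ge\in T$, and fix $g$ otherwise. If this defines a right action of $Q$, then $T$ is a \textbf{tile}.
\end{enumerate}
\end{definition}

By the remarks above, $\Sigma(Q)$ is flag and the link of $gQ_{J-e}$ is a copy of $\Sigma(Q_{J-e})$, the identification being canonical up to the action of $Q_{J-e}$.

\begin{fact}[{\cite[Theorem 2.4]{AH}}]\label{fact:AH}
If $|J|\geq2$ and $Q$ is the free product of the subgroups $Q_{J-e}$ amalgamated along their intersections, then $\Sigma(Q)$ is connected and simply connected.
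\end{fact}

The next definition records a way of taking a complex apart. By convention $\Lk_Z(\emptyset)=Z$.

\begin{definition}
Let $Z$ be a flag complex.
\begin{enumerate}[(1)]
\item A \textbf{cut} is a function $\varepsilon$ from the vertices of $Z$ to $\{-1,0,1\}$, considered up to sign, such that no edge joins $1$ to $-1$, the zero set is $L$-convex, and $\varepsilon$ takes both signs on $\Lk_Z(\sigma)$ for every simplex $\sigma$ of zeros, including $\emptyset$.
\item A \textbf{cut system} is a finite set $\cC$ of cuts such that, for each simplex $\sigma$, distinct members vanishing on $\sigma$ have distinct restrictions to $\Lk_Z(\sigma)$. For a vertex $z$, let $\cC|z$ be the cut system on $\Lk_Z(z)$ obtained by restricting the members which vanish at $z$.
\item A \textbf{piece} of $\cC$ is obtained by choosing a sign for each cut and taking the full subcomplex on which all of them are nonnegative.
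\item A \textbf{hierarchy of depth $d$} on $Z$ consists of families $\cZ_0,\ldots,\cZ_d$ of full subcomplexes, each containing $\emptyset$, and a cut system $\cC_i(X)$ on each $X\in\cZ_i$ for $i<d$. We require that $Z\in\cZ_0$, that the pieces of $\cC_i(X)$ are in $\cZ_{i+1}$, and that $\cZ_d$ consists of simplices.
\end{enumerate}
\end{definition}

Pieces are convex, and the link of $z$ in a piece of $\cC$ is a piece of $\cC|z$.

Now fix a finite graph with vertex set $\Theta$ and edge set $E$, allowing loops and multiple edges. Suppose $Q$ is generated by $J\seq E$. For $K\seq J$, a \emph{$K$-move} in $Q\times\Theta$ leads from $(g,\theta)$ to $(ge,\theta')$, where $e\in K$ is an edge between $\theta$ and $\theta'$. These moves generate \emph{$K$-equivalence}, whose classes are the \emph{$K$-classes}. For a $J$-class $c$, let $Y(c)$ be the union of the chambers $\Delta(g)$ with $(g,\theta)\in c$.

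\begin{proposition}\label{prop:groups}
There are finite retractable groups $Q_J$, for $J\seq E$, such that $Q_K$ is the subgroup of $Q_J$ generated by $K\seq J$, every bijection $J\to J'$ extends to an isomorphism $Q_J\to Q_{J'}$, and the following hold for $\Sigma_J=\Sigma(Q_J)$.
\begin{enumerate}[$(1)$]
\item $\Sigma_J$ is large.
\item $T(\tau)$ is a tile for every simplex $\tau$.
\item $Y(c)$ is convex for every $J$-class $c$, and $J$-equivalent elements of $Q_K\times\Theta$ are $K$-equivalent.
\item $\Sigma_J$ has a $Q_J$-invariant hierarchy of depth $2^{|J|}-1$, in which cuts at even levels have no zeros. If $z$ is a vertex of $Z\in\cZ_{2i+1}$, then $\Lk_Z(z)$ belongs to level $i$ of the hierarchy on the link of $z$ and, below the last level, $\cC_{2i+1}(Z)|z=\cC_i(\Lk_Z(z))$.
\end{enumerate}
\end{proposition}

The proof is by induction on $|J|$. For $|J|\leq 1$, take the group of order $2^{|J|}$. Then $\Sigma_J$ is empty or a pair of points, and all the conditions are immediate. So fix $J$ with $|J|\geq 2$, and assume the result for smaller sets. Let $Q$ be the group generated by $J$ subject to the relations of all $Q_K$ with $K\subsetneq J$. Killing the generators outside such a $K$ respects these relations. So $Q_K$ embeds in $Q$, and $Q$ is retractable. By Fact \ref{fact:AH}, the locally finite complex $\Sigma=\Sigma(Q)$ satisfies the hypotheses of Fact \ref{fact:JS}. We need three lemmas before choosing $Q_J$ as a quotient of $Q$.

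\begin{lemma}\label{lem:sep}
Let $Y\seq\Sigma$ be nonempty, connected, and convex, and suppose $\Lambda\leq Q$ acts cocompactly on $Y$. Then $T(Y)$ is a tile, and $Q$ has a normal subgroup $N$ of finite index such that every $n\in N$ with $\dist(Y,nY)\leq 2L$ belongs to $\Lambda$.
\end{lemma}
\begin{proof}
Let $x=gQ_{J-e}$ be a vertex. If $x\in Y$ then $x\seq T(Y)$. Otherwise the neighbors of $x$ in $Y$ form a simplex $\tau$ of the link, and $x\cap T(Y)$ is a copy of $T(\tau)\seq Q_{J-e}$. By $(2)$, the relations of $Q_{J-e}$ hold on $x\cap T(Y)$ in either case. So $T(Y)$ is a tile.

The link of a vertex in $Y^+$ is either its whole link in $\Sigma$ or has the form $\tau^+\seq\Sigma_{J-e}$. We check that $\tau^+$ is convex. For a vertex $u$, let $\tau_u$ be the set of vertices of $\tau$ equal or adjacent to $u$. The vertices of $\tau^+$ are those with $\tau_u\neq\emptyset$. If $u,u'$ are adjacent, then $\tau_u$ and $\tau_{u'}$ are nested, as there are no holes of length $4$. So a simplex on vertices of $\tau^+$ has a common element of the sets $\tau_u$, and hence lies in $\tau^+$. An induced path of length between $2$ and $L$, meeting $\tau^+$ only in its ends, would close up through $\tau$ to a hole of length at most $L+3\leq 2L$. Thus $\tau^+$ is convex, and so is $Y^+$ by Lemma \ref{lem:LG}.

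Iterating, we obtain a connected, convex, $\Lambda$-cocompact $Y'$ containing the $2L$-neighborhood of $Y$. The tile $T=T(Y')$ is connected in the Cayley graph of $Q$, and the right action of $Q$ on it commutes with the left action of $\Lambda$. Let $N$ be the kernel of the action of $Q$ on the finite set $\Lambda\backslash T$. If $n\in N$ and $\dist(Y,nY)\leq 2L$, then $g,ng\in T$ for some $g$. Following a path in $T$ shows that $g^{-1}ng\in N$ acts by sending $g$ to $ng$. Hence $\Lambda g=\Lambda ng$, and $n\in\Lambda$.
\end{proof}

\begin{lemma}\label{lem:class}
Condition $(3)$ holds for $Q$. For each $J$-class $c$, the complex $Y(c)$ is connected, and the stabilizer of $c$ acts cocompactly on it.
\end{lemma}
\begin{proof}
Let $Y'$ be the complex whose vertices are the pairs $(e,d)$, where $d\seq c$ is a $(J-e)$-class, and whose simplices are the sets of pairs whose classes have a common element. It is connected, since every move is a $(J-e)$-move for some $e$. Map $(e,d)$ to the coset of $Q_{J-e}$ containing the first coordinates of $d$. This maps $Y'$ onto $Y(c)$.

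Suppose two neighbors $(f,d')$ and $(f,d'')$ of $(e,d)$ have the same image. Choose $\alpha'\in d\cap d'$ and $\alpha''\in d\cap d''$. They are $(J-e)$-equivalent and lie over the same coset of $Q_{J-e-f}$. By $(3)$ for $J-e$, they are $(J-e-f)$-equivalent, so $d'=d''$. Thus the link of $(e,d)$ maps isomorphically onto a copy of $Y(d)$, which is convex by induction. By Lemma \ref{lem:LG}, $Y'\to Y(c)$ is an isomorphism and $Y(c)$ is convex.

If two elements of $c$ lie in $Q_K\times\Theta$ and $e\in J\setminus K$, then their $(J-e)$-classes have the same image, and so coincide. By induction the two elements are $K$-equivalent. Finally, if $(g,\theta),(h,\theta)\in c$, then $hg^{-1}$ stabilizes $c$. This gives cocompactness.
\end{proof}

\begin{lemma}\label{lem:cuts}
Let $Z\seq\Sigma$ be nonempty, connected, and convex, with its stabilizer $\Lambda$ acting cocompactly. Suppose we are given cut systems $\cC_z$ on the links $\Lk_Z(z)$, equivariantly under $\Lambda$, such that $\cC_z|z'=\cC_{z'}|z$ for adjacent $z,z'$. Then $Z$ has a $\Lambda$-invariant cut system $\cC$ with $\cC|z=\cC_z$ for all $z$.
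\end{lemma}
\begin{proof}
Let $W$ be the flag complex with vertices $(z,\gamma)$, for $\gamma\in\cC_z$, in which $(z,\gamma)$ and $(z',\gamma')$ are adjacent if $z,z'$ are adjacent, $\gamma(z')=\gamma'(z)=0$, and $\gamma,\gamma'$ restrict to the same cut on $\Lk_Z(zz')$. Each zero $z'$ of $\gamma$ gives exactly one neighbor $(z',\gamma')$ of $(z,\gamma)$. Suppose $z',z''$ are adjacent zeros of $\gamma$. Then $\gamma',\gamma''$ restrict to members of one cut system on $\Lk_Z(z'z'')$, which vanish at $z$ and agree on $\Lk_Z(zz'z'')$. So these restrictions are equal, and the two neighbors are adjacent. Thus the link of $(z,\gamma)$ maps isomorphically onto the zero set of $\gamma$. By Lemma \ref{lem:LG}, each component of $W$ embeds in $\Sigma$ as a convex subcomplex.

The action of $\Lambda$ on $W$ is cocompact. By Lemma \ref{lem:sep}, there is a normal subgroup of finite index in $\Lambda$ such that distinct components in one of its orbits have images more than $2L$ apart. Fix one of the finitely many orbits $O$, and let $U$ be the union of the images of its members, which is convex. Let $S(z)$ consist of $z$ and its neighbors in $Z$. We define two opposite \emph{admissible} functions on $S(z)$. If $z\in U$, they are $\pm\gamma$, extended by $0$ at $z$, where $(z,\gamma)$ is the unique vertex over $z$ in a member of $O$. If $z\notin U$, they vanish on $U$ and are constantly $1$, or constantly $-1$, elsewhere.

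For any nonempty simplex $\sigma$, the admissible functions at all of its vertices restrict to the same pair of nonzero functions on $\bigcap_{z\in\sigma}S(z)$. If $\sigma\seq U$, this follows from the definitions of $W$ and of a cut. If some $z'\in\sigma$ is outside $U$, then each restriction vanishes exactly on $U$, and elsewhere has the sign it has at $z'$. So the admissible functions form a double cover of $Z$, which is trivial because $Z$ is simply connected (Lemma \ref{lem:LG}). We obtain a function on $Z$, unique up to sign, which is admissible on every $S(z)$. It is a cut with zero set $U$. Let $\cC$ be the set of these cuts as $O$ varies. Each $(z,\gamma)$ arises from exactly one of them, so $\cC$ is a cut system with the required restrictions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:groups}]
Let $d=2^{|J|-1}-1$. We construct $Q$-invariant families $\cY_0=\{\Sigma\},\cY_1,\ldots,\cY_d$, each with finitely many orbits. Every $Z\in\cY_i$ will be nonempty, connected, convex, and cocompact under its stabilizer, and each $\Lk_Z(z)$ will belong to level $i$ of the hierarchy on the link of $z$. Given $Z\in\cY_i$ with $i<d$, put $\cC_z=\cC_i(\Lk_Z(z))$. By $(4)$ for smaller sets, $\cC_z|z'$ and $\cC_{z'}|z$ are both empty if $i$ is even, and both equal $\cC_j(\Lk_Z(zz'))$ if $i=2j+1$. So Lemma \ref{lem:cuts} gives a cut system on $Z$. Choose these systems $Q$-equivariantly, and let $\cY_{i+1}$ consist of the components of their pieces. The stabilizer of $Z$ permutes the finitely many pieces, so the required properties persist. A member of $\cY_d$ is connected and flag, and its links are simplices. So it is a simplex.

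Next, choose a normal subgroup $N$ of finite index in $Q$ such that every $n\in N$ satisfies the following.
\begin{enumerate}[$(i)$]
\item $n$ is killed by $\rho_K$ for all $K\subsetneq J$, and acts trivially on the tile $T(\tau)$ for all simplices $\tau$.
\item If $n$ moves a chamber to within distance $2L$ of itself, then $n=1$.
\item If $\dist(Y(c),nY(c))\leq2L$ for a $J$-class $c$, then $nc=c$.
\item If $\dist(Z,nZ)\leq 2L$ for $Z\in\cY_i$, then $n$ preserves $Z$ and each of its cuts, including the sign.
\end{enumerate}
Up to translation there are finitely many conditions, so $N$ exists by Lemmas \ref{lem:sep} and \ref{lem:class}. We may take $N$ to be the intersection of all subgroups of index at most $m$, with the same large $m$ for all sets of size $|J|$. Put $Q_J=Q/N$. Then bijections extend to isomorphisms, and $(i)$ shows that $Q_J$ is retractable and contains each $Q_K$.

By $(ii)$, the map $\Sigma\to\Sigma_J$ is a covering under which holes of length at most $2L$ lift to holes. This gives $(1)$. Also $T(\tau)$ maps bijectively onto the corresponding subset of $Q_J$, preserving adjacency and nonadjacency in the Cayley graphs. So $(2)$ follows from $(i)$. The $J$-classes of $Q_J\times\Theta$ are the images of those of $Q\times\Theta$. By $(iii)$, a simplex or short induced path, with vertices or ends in the image of $Y(c)$, lifts to one with vertices or ends in $Y(c)$. So the image is convex. If $\alpha,\beta\in Q_K\times\Theta$, with $K\subsetneq J$, $\alpha\in c$, and $\beta\in nc$, then $Y(c)$ meets $nY(c)$, so $nc=c$. Thus $(3)$ follows from Lemma \ref{lem:class}.

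By $(iv)$, the image of $Z\in\cY_i$ is the quotient of $Z$ by its stabilizer in $N$, it determines $Z$ up to $N$, and the cut system of $Z$ descends to it. Let $\cZ_{2i+1}$ consist of these images, with these cut systems. Let $\cZ_{2i+2}$ consist of their pieces, and let $\cZ_0=\{\Sigma_J\}$. Add $\emptyset$ to each family. The components of members of $\cZ_{2i}$ belong to $\cZ_{2i+1}$. Give each disconnected member of $\cZ_{2i}$ the cuts which are $1$ on one component and $-1$ elsewhere, and give the other members no cuts. This is a hierarchy of depth $2d+1$ satisfying $(4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Let $\Theta=\operatorname{Sym}(A)$, and extend each $p\in P$ to some $\bar p\in\Theta$. Let $E=\Theta\times P$, where the edge $(\theta,p)$ joins $\theta$ to $\theta\bar p$. Apply Proposition \ref{prop:groups}, and now write $Q=Q_E$. The group $\Theta$ acts on $E$ by left multiplication, and hence on $Q$. Let $\Lambda\leq Q\rtimes\Theta$ be generated by the elements $\lambda_p=((1,p),\bar p)$. Right multiplications by the $\lambda_p^{\pm1}$ are exactly the moves, so $\Lambda$ is the $E$-class of the identity.

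For $v\in A$, let $E(v)=\{(\theta,p):v\in\theta(\operatorname{ran}p)\}$. Then $Q\rtimes\Theta$ acts on the pairs $(v,hQ_{E(v)})$ by
\[
(g,\theta)\cdot(v,hQ_{E(v)})=(\theta v,\,g\,\theta(h)\,Q_{E(\theta v)}).
\]
Identify $a\in A$ with $(a,Q_{E(a)})$, and let $H=\Lambda A$, with distinct vertices adjacent if their cosets meet. Note that $(g,\theta)A=\{(v,gQ_{E(v)}):v\in A\}$. To $x=(v,gQ_{E(v)})$ associate the simplex $F(x)=\{gQ_{E-e}:e\notin E(v)\}$ of $\Sigma_E$, whose members intersect in $gQ_{E(v)}$. Distinct $x,y$ are adjacent exactly when $F(x)\cup F(y)$ is a simplex.

Part $(a)$. The simplices associated to a clique have as their union a simplex with vertices in $Y(\Lambda)$. Since $Y(\Lambda)$ is full, this simplex lies in $\Delta(g)$ for some $(g,\theta)\in\Lambda$. So the clique lies in $(g,\theta)A$.

Part $(b)$. We have $\lambda_pa\in A$ if and only if $(1,p)\in E(\bar pa)$, that is, $a\in\operatorname{dom}p$. So $\lambda_p$ restricts to $p$. Given $\lambda=(g,\theta)\in\Lambda$, let $J$ be least with $g\in Q_J$. By $(3)$, there is a sequence of $J$-moves $1=\mu_0,\ldots,\mu_n=\lambda$. If $a\in A\cap\lambda A$ then $J\seq E(a)$, so $a\in\mu_iA$ for all $i$. Hence the restriction of $\lambda$ is the composite of the restrictions of the $\mu_{i-1}^{-1}\mu_i$, and belongs to $P$.

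Part $(c)$. The set $Y'=\bigcup_{x\in Y}F(x)$ is not a simplex. Take the largest $i$ such that $Y'$ lies in some $Z\in\cZ_i$. As $Y'$ lies in no piece of $\cC_i(Z)$, some $\varepsilon\in\cC_i(Z)$ takes both signs on $Y'$. Let $Y_1$ and $Y_2$ consist of those $x\in Y$ with $\varepsilon\geq0$ and $\varepsilon\leq 0$ on $F(x)$, respectively. This is a proper separation. Suppose a path $x_0\ldots x_n$ in $Y$, with $n\leq L$, has nonadjacent ends in $Y_1\cap Y_2$ and inner vertices outside it. Choose $z_j\in F(x_j)$, with $z_0,z_n$ distinct and nonadjacent, and $\varepsilon(z_j)\neq0$ for $0<j<n$. This contradicts the convexity of the zero set of $\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm:rev}}\label{sec:rev}

Say that an action of $G$ on $\Omega$ is \emph{$k$-ary} if it has finitely many orbits on $n$-tuples for each $n$, and the orbit of a tuple is determined by the orbits of its subtuples of length at most $k$. Let $\dcl(C)$ be the finite set of fixed points of $G_C$, and call $C$ \emph{closed} if $C=\dcl(C)$. We will use the next lemma, and Definition \ref{def:sir}, mostly without comment.

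\begin{lemma}\label{lem:basic}
Let $\ind$ be a stationary independence relation for a $k$-ary action.
\begin{enumerate}[$(a)$]
\item If $X\ind_CY$, then $\dcl(XC)\ind_C\dcl(YC)$, and $X\ind_DY$ whenever $C\seq D\seq CXY$. Also, $\ind_C$ and $\ind_{\dcl(C)}$ coincide.
\item If $X\ind_CY$, then $X\cap Y\seq\dcl(C)$.
\item If $X'\ind_CY'$ for all $X'\seq X$ and $Y'\seq Y$ with $|X'|+|Y'|\leq k$, then $X\ind_CY$.
\item If $X\ind_CY$ and $B\ind_DCXY$, where $D\seq CX$, then $BX\ind_CY$.
\item For a finite family $(w_i)_{i\in I}$, the sets $U\seq I$ with $(w_i)_{i\in U}\ind_C(w_i)_{i\notin U}$ form a Boolean algebra.
\end{enumerate}
\end{lemma}
\begin{proof}
By invariance and $(iii)$, we always have $X\ind_C\dcl(C)$. Parts $(a)$, $(d)$, and $(e)$ then follow from $(i)$ and $(ii)$. For $(b)$, suppose $z\ind_Cz$ and $g\in G_C$. If $z'\equiv_Cz$ and $z'\ind_C\{z,gz\}$, then uniqueness gives $z'=z$ and $z'=gz$. For $(c)$, take $X''\equiv_CX$ with $X''\ind_CY$. By uniqueness, corresponding short subtuples of $XCY$ and $X''CY$ are in the same orbit, so $XCY\equiv X''CY$.
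\end{proof}

A \emph{Markov chain} is a sequence of tuples with $a_0\ldots a_{i-1}\ind_{a_i}a_{i+1}$ for all $i$. By Lemma \ref{lem:basic}$(d)$, the terms before $a_i$ are then independent over $a_i$ from all the terms after it. So subsequences and reversals of Markov chains are Markov chains. The orbit of a chain is determined by the orbits of its consecutive pairs. In particular, a triple with $a\ind_bc$ and $ab\equiv bc\equiv ac$ extends to an infinite chain with $a_ia_j\equiv ab$ for all $i<j$, in which all increasing subsequences of a given length are in one orbit. We call this the \emph{chain of the triple}.

Now let $M$ be as in Theorem \ref{thm:rev}, with $G=\Aut(M)$. The action is $k$-ary for some $k\geq2$. Fix a nonempty finite $A_0\seq M$, of size $n$. Our first goal is to add points which carry the information that survives along a long Markov chain.

Given a tuple $a$ and a finite set $C$, the \emph{type based on $C$} determined by $a$ is the function $p$ which assigns to each finite $D$ the $G_{D}$-orbit of any $a'\equiv_Ca$ with $a'\ind_CD$. The elements of this orbit \emph{realize $p$ over $D$}. Then $G_C$ fixes $p$, and $p$ is also based on every finite superset of $C$. If a realization $a$ of $p$ over $BC$ satisfies $a\ind_BC$, then $p$ is based on $B$. A finite family $(a_i)$ is \emph{generic} for $(p_i)$ over a common base $C$ if each $a_i$ realizes $p_i$ over $C\cup\bigcup_{j\neq i}a_j$. Such a family is obtained by choosing the $a_i$ in turn, each over $C$ and the earlier ones. It is unique up to $G_C$, and its $G$-orbit does not depend on $C$.

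\begin{proposition}\label{prop:imag}
There is a $k$-ary action of $G$ on a set $\Omega\supseteq M$, with a stationary independence relation, such that $A=\dcl(A_0)$ has the following property for some $r$. In every Markov chain of $r$ translates $B_1,\ldots,B_r$ of $A$, there are $i<j$ with $B_i\ind_{B_i\cap B_j}B_j$.
\end{proposition}
\begin{proof}
Let $\Omega$ be the set of types $p$ of $n$-tuples such that $p$ is based on some realization of $p$ over a base of $p$. This then holds for every realization over every base. Identify $x\in M$ with the type of $(x,\ldots,x)$ based on $x$. If $a,a'$ is generic for $p,p$, then $p$ is the type based on $a$ determined by $a'$. So two tuples from $\Omega$ are in the same orbit exactly when, after doubling each entry, their generic realizations are in the same orbit. Hence the action on $\Omega$ is $k$-ary.

For tuples $X,Y,Z$ from $\Omega$, take a generic realization $xyz$ of their concatenation, and declare $X\ind_ZY$ if $x\ind_zy$. This extends the relation on $M$. Repeated entries do not matter, because a second realization of an entry is independent of everything else over the first. Invariance, $(i)$, and $(ii)$ are inherited from $M$. So is the uniqueness in $(iii)$, after doubling the entries.

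For existence, let $xyz$ be generic for $XYZ$ over $C$, and choose $g\in G_z$ with $gx\ind_zy$. Then $g$ fixes $Z$. Let $x_1y_1z_1$ be generic for $(gX)YZ$ over a set containing $C$, $gC$, $gx$, $y$, and $z$. Since $gX$, $Y$, $Z$ are based on $gx$, $y$, $z$, Lemma \ref{lem:basic}$(d)$ gives $x_1\ind_zy_1z_1$. Also $zx_1z_1$ is generic for $Z(gX)Z$ over $gC$, and $Z$ is based on $z_1$, so $x_1\ind_{z_1}z$. Together these give $x_1\ind_{z_1}y_1$, that is, $gX\ind_ZY$.

Now consider a Markov chain of translates $B_i=g_iA$. If $r$ is large, Ramsey's theorem gives three of the tuples $g_iA_0$, say $a,b,c$ in order, with $ab\equiv bc\equiv ac$. We have $a\ind_bc$. Let $(a_i)$ be the chain of this triple. Reversibility, applied to $a_0a_1$, $a_2a_3$, $a_4a_5$, gives $a_0a_1a_2a_3\equiv a_2a_3a_0a_1$. So $a_0a_2a_3\equiv a_2a_3a_0$. Reversibility also gives $ab\equiv ba$, so reversing the chain yields $abc\equiv cba$. Thus all permutations of $abc$ are in the same orbit.

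Let $p$ be the type based on $b$ determined by $c$. Then $c$ realizes $p$ over $ab$, and $c\ind_ab$, so $p$ is based on $a$. As $a$ realizes $p$ over $b$, we have $p\in\Omega$ and $p\in\dcl(a)\cap\dcl(b)$. Finally, $a\ind_cb$ says that $a\ind_pb$. So $\dcl(a)$ and $\dcl(b)$ are independent over their intersection.
\end{proof}

From now on we work in $\Omega$. Let $P$ be the set of restrictions of elements of $G$ which map a closed subset of $A$ into $A$. Their ranges are closed, and $P$ satisfies the hypotheses of Theorem \ref{thm:graph}. Let $H$ and $\Lambda$ be given by that theorem, for a value of $L$ to be chosen later. The constants in the lemmas below do not depend on $L$.

We will map $H$ into $\Omega$, starting with its \emph{chordal} subsets, those without holes. Recall that a finite chordal graph has a \emph{clique tree}: a tree on its maximal cliques in which the cliques containing a given vertex form a subtree \cite{Gav}. Each edge $KK'$ of the tree gives a proper separation with intersection $K\cap K'$. Each leaf contains a \emph{simplicial} vertex, one whose neighbors form a clique, lying in no other maximal clique.

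\begin{definition}
Let $Z\seq H$ be chordal. A map $f\colon Z\to\Omega$ is \textbf{Markov} if:
\begin{enumerate}[$(i)$]
\item on each clique $K\seq Z\cap\lambda A$, it agrees with $g\lambda^{-1}$ for some $g\in G$;
\item $f(X)\ind_{f(X\cap Y)}f(Y)$ for each separation $(X,Y)$ of $Z$ such that $X\cap Y$ is a clique.
\end{enumerate}
\end{definition}

By Theorem \ref{thm:graph}$(a)$ and $(b)$, condition $(i)$ applies to every clique and does not depend on the choice of $\lambda$.

\begin{lemma}\label{lem:markov}
Every chordal $Z\seq H$ has a Markov map, which is unique up to $G$.
\end{lemma}
\begin{proof}
We use induction on $|Z|$. Let $v$ be simplicial, with set of neighbors $K$. Extend a Markov map $f$ on $Z-v$ so that $(i)$ holds on $Kv$ and $f(v)\ind_{f(K)}f(Z-v)$. In any separation, $Kv$ lies on one side, so $(ii)$ follows from Lemma \ref{lem:basic}$(d)$ and $(a)$. Uniqueness is clear for a clique. Otherwise take a proper separation $(X,Y)$ along a clique. A separation of $X$ along a clique extends to one of $Z$, by adding $Y$ to a side containing $X\cap Y$. So a Markov map restricts to Markov maps on $X$ and on $Y$, and these determine it by Definition \ref{def:sir}$(iii)$.
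\end{proof}

\begin{lemma}\label{lem:decay}
Given $c$, let $\ell(c)=2r(2k+c+1)$. Suppose $Z\seq H$ is chordal and $2$-convex, $f$ is Markov on $Z$, and $X,Y,C\seq Z$ with $|C|\leq c$. If every path in $Z$ from $X$ to $Y$ of length at most $\ell(c)$ meets $C$, then $f(X)\ind_{f(C)}f(Y)$.
\end{lemma}
\begin{proof}
We may assume $X$ and $Y$ are disjoint from $C$ and have size at most $k$. Put $W=XYC$. By Lemma \ref{lem:basic}$(e)$, it suffices, given $x\in X$ and $y\in Y$, to partition $W$ into $W_1\ni x$ and $W_2\ni y$ with $f(W_1)\ind_{f(C)}f(W_2)$.

Take a clique tree of $Z$, and assign to each $w\in W$ a node containing it. Let $K_0,\ldots,K_N$ be the path from the node of $x$ to the node of $y$, and let $i(w)$ index the node of this path nearest to the node of $w$. Put $D_i=K_i\cap K_{i+1}$. If some $D_i\seq C$, we take $W_1=\{w:i(w)\leq i\}$. So assume there is no such $i$.

Let $j_0=0$, and let $j_{s+1}$ be the least index above $j_s$ with $K_{j_s}\cap K_{j_{s+1}}\seq C$, for as long as one exists. Say the sequence ends at $j_q$. For $s<q$, there are vertices outside $C$ in $K_{j_s}\cap K_{j_{s+1}-1}$ and in $D_{j_{s+1}-1}$. There is also one in $K_{j_q}\cap K_N$. These give a walk from $x$ to $y$ avoiding $C$, of length at most $2q+2$. So $q+1>r(|W|+1)$. Hence some $r$ consecutive indices $j_s$ span an interval containing no $i(w)$.

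Each $f(D_i)$ is closed. To see this, let $K_i\seq\lambda A$ and $K_{i+1}\seq\mu A$, and pick $u\in K_i\setminus D_i$ and $u'\in K_{i+1}\setminus D_i$. These are nonadjacent, and every vertex of $\lambda A\cap\mu A$ is adjacent to both, so lies in $Z$. By maximality of the two cliques, $D_i=\lambda A\cap\mu A$. Now $\lambda^{-1}D_i$ is closed by Theorem \ref{thm:graph}$(b)$.

Successively choose translates $B_i\supseteq f(K_i)$ of $A$, each independent over $f(K_i)$ from $f(Z)$ and the earlier choices. The edge $K_iK_{i+1}$ gives a separation $(Z',Z'')$ of $Z$, and Lemma \ref{lem:basic}$(d)$ yields
\begin{equation}\label{eq:sides}
f(Z')B_0\ldots B_i\ \ind_{f(D_i)}\ f(Z'')B_{i+1}\ldots B_N.\tag{$*$}
\end{equation}
So $(B_i)$ is a Markov chain. By Proposition \ref{prop:imag}, there are $i<j$ among our $r$ indices such that $B_i\ind_IB_j$, where $I=B_i\cap B_j$. By \eqref{eq:sides} and Lemma \ref{lem:basic}$(b)$, $I\seq f(D_h)$ for $i\leq h<j$. Since $f$ is injective on each clique, it follows that $I\seq f(K_i\cap K_j)\seq f(C)$.

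Let $W_1=\{w:i(w)<i\}$ and $W_2=\{w:i(w)>j\}$. By \eqref{eq:sides}, $f(W_2)\ind_{B_j}B_i$ and $f(W_1)\ind_{B_i}B_jf(W_2)$. Therefore $f(W_1)\ind_If(W_2)$. As $I\seq f(C)\seq f(W)$, we may enlarge the base to $f(C)$.
\end{proof}

The next lemma is a version of Otto's bound on convex closures \cite{Ott1}.

\begin{lemma}\label{lem:hull}
For all $m$ and $\ell$ there is $h$ such that, if $L\geq h+\ell$, then every $S\seq H$ with $|S|\leq m$ lies in an $\ell$-convex set of size at most $h$.
\end{lemma}
\begin{proof}
Starting from $S$, repeatedly add an induced path of length at most $\ell$ with ends in the current set. If the lemma fails for $h$, we reach a set $Z$ with $h<|Z|\leq h+\ell$, which is chordal. All its simplicial vertices are in $S$, so its clique tree has at most $m$ leaves. Cliques have size at most $|A|$. So if $h$ is large, the tree contains a long path of nodes of degree $2$. By the sunflower lemma, some $(m+1)(\ell+2)$ nodes on this path have pairwise intersections equal to a fixed set $C$. Divide them into $m+1$ consecutive blocks of size $\ell+2$.

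For a block with first node $K$ and last node $K'$, let $U$ be the set of vertices which occur at nodes between $K$ and $K'$, but not in $K\cup K'$. These sets are nonempty and pairwise disjoint, so one of them avoids $S$. Consider the first added path which meets this $U$. Its ends are outside $U$, so it has a subpath with inner vertices in $U$ and nonadjacent ends in $K\cup K'$. One end is in $K\setminus C$ and the other in $K'\setminus C$. This subpath avoids $C$ and meets all $\ell+2$ cliques of the block. So it has length greater than $\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rev}]
Put $m=2k+k|A|$ and $\ell=\ell(k|A|)$. Take $h$ from Lemma \ref{lem:hull}, and let $L=h+2\ell$. For $|S|\leq m$, the least $\ell$-convex set $\langle S\rangle\supseteq S$ has size at most $h$, and so is chordal. Call a map on $S$ \emph{canonical} if it extends to a Markov map on $\langle S\rangle$.

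Suppose $S\seq S'$ and $|S'|\leq m$. If $(X,Y)$ is a separation of $\langle S\rangle$ along a clique, then by convexity every path from $X$ to $Y$ of length at most $\ell$ meets $X\cap Y$. By Lemma \ref{lem:decay}, a Markov map on $\langle S'\rangle$ restricts to a Markov map on $\langle S\rangle$. So restrictions of canonical maps are canonical. For arbitrary $Y\seq H$, call a map on $Y$ canonical if it is canonical on all subsets of size at most $k$. Since the action is $k$-ary, such a map is unique up to $G$, and the two definitions agree.

We show by induction on $|Y|$ that every $L$-convex $Y\seq H$ has a canonical map. This is clear for cliques. Otherwise take $(Y_1,Y_2)$ from Theorem \ref{thm:graph}$(c)$, and put $W=Y_1\cap Y_2$. The sets $Y_1,Y_2$ are $L$-convex in $H$, so they have canonical maps. These agree on $W$ up to $G$. So there is $f\colon Y\to\Omega$, canonical on $Y_1$ and on $Y_2$, with $f(Y_1)\ind_{f(W)}f(Y_2)$.

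Fix $S\seq Y$ with $|S|\leq k$, and put $S_1=S\setminus Y_2$ and $S_2=S\cap Y_2$. For $x\in S_1$, let $C_x$ be the set of $w\in W$ joined to $x$ by a path in $Y$ of length at most $\ell$ with no other vertex in $W$. As $W$ is $2\ell$-convex, $C_x$ is a clique. So $C=\bigcup_{x\in S_1}C_x$ has size at most $k|A|$. A path from $S_1$ to $Y_2$ of length at most $\ell$ contains an induced path with the same ends, which lies in $Y$ and hence meets $C$. By Lemma \ref{lem:decay}, for any $T\seq Y_2$ with $|T|\leq k$, the canonical map $\varphi$ on $S_1CT$ satisfies
\[
\varphi(S_1)\ind_{\varphi(C)}\varphi(T).
\]
For $T\seq W$ we may take $\varphi=f$. So $f(S_1)\ind_{f(C)}f(W)$ by Lemma \ref{lem:basic}$(c)$, and therefore $f(S_1)\ind_{f(C)}f(Y_2)$. Now take $T=S_2$. The maps $f$ and $\varphi$ agree up to $G$ on $S_1C$ and on $CS_2$, and both make $S_1$ and $S_2$ independent over $C$. So they agree up to $G$ on $S$. Thus $f$ is canonical.

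We conclude that there is a canonical $f\colon H\to\Omega$, and we may assume it is the identity on $A$. Let $B=f(H)\cap M$, which is finite and contains $A_0$. A partial automorphism $\psi$ of $A_0$ extends to an element of $G$, hence to a member of $P$ with domain $\dcl(\operatorname{dom}\psi)$, and hence to some $\lambda\in\Lambda$. The map $f\circ\lambda$ is also canonical, so $f\circ\lambda=g\circ f$ for some $g\in G$. Then $g$ extends $\psi$ and restricts to an automorphism of $B$.
\end{proof}

\section{Proof of Theorem \ref{thm:binary}}\label{sec:binary}

The implication $(iii)\Rightarrow(i)$ is Theorem \ref{thm:rev}. For $(i)\Rightarrow(ii)$, the strict order property gives tuples $a\equiv b$ with $\varphi(M,a)\subsetneq\varphi(M,b)$. If $a\mapsto b$ extended to an automorphism $g$ of a finite substructure, then by homogeneity the sets $\varphi(M,g^ia)$ would be strictly increasing, although $g$ has finite order.

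It remains to prove $(ii)\Rightarrow(iii)$. Fix a triple as in the definition of reversibility, and let $(a_i)$ be its chain. We work over $B=a_0a_4$. That is, we replace $G$ by $G_B$ and $\ind_C$ by $\ind_{BC}$, and write $\ind$ for $\ind_B$. The orbit of a sequence of tuples is still determined by the orbits of its pairs. Let $\cP$ be the orbit of $a_1$, and write $u<v$ if $uv\equiv a_1a_2$. Our goal is to show that $a_1\ind a_2$, which gives $a_1a_2\equiv a_2a_1$ by uniqueness.

\begin{lemma}\label{lem:prec}
Suppose $u,v,w\in\cP$ and $u\ind_vw$.
\begin{enumerate}[$(a)$]
\item If $u<v<w$, then $u<w$.
\item If $u<v$ and $w<v$, or if $v<u$ and $v<w$, then $u\ind w$.
\end{enumerate}
\end{lemma}
\begin{proof}
The triple $a_1a_2a_3$ witnesses $(a)$. For $(b)$ we treat the first case; the second follows by reversing the chain. Temporarily use the original relation $\ind$. Since $a_0,u,v,a_4$ is a Markov chain, $u\ind_{a_0v}a_4$. With $u\ind_{a_0va_4}w$, this gives $u\ind_{a_0v}w$. Both $a_0uv$ and $a_0wv$ are in the $\Aut(M)$-orbit of $a_0a_1a_4$. So $uw$ is in the same $\Aut(M)$-orbit as a pair of elements of $\cP$ independent over $a_0a_4$. As the language is binary, $u$ and $w$ are themselves independent over $a_0a_4$.
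\end{proof}

For a based type $p$ of elements of $\cP$, and $y\in\cP$, let $p(y)$ be the orbit of $xy$, where $x$ realizes $p$ over $y$. Write $e$ for the orbit of pairs $u<v$, and $0$ for the orbit of independent pairs. For $v\in\cP$, let $p_v$ be the type based on $v$ determined by any $x<v$. If $u<v$, then Lemma \ref{lem:prec} gives
\[
p_u(u)=p_u(v)=p_v(v)=e\qquad\text{and}\qquad p_v(u)=0.
\]

Call $p,q$ \emph{orthogonal} if a generic realization $uw$ of them satisfies $u\ind w$. In that case there is $x$ with $x<u$ and $x<w$, by Lemma \ref{lem:prec}$(b)$ and the uniqueness of the orbit $0$. The orbit of $xuw$ is unique. Define the type $p+q$ as follows: given $D$, take $uw$ generic over $D$, and let such an $x$, with $x\ind_{uw}D$, realize $p+q$ over $D$. Any common base of $p$ and $q$ is a base of $p+q$. We consider only types built from the $p_v$ by this commutative operation.

\begin{lemma}\label{lem:sum}
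Let $p$ and $q$ be orthogonal.
\begin{enumerate}[$(a)$]
\item $(p+q)(y)$ depends only on $p(y)$ and $q(y)$.
\item If $q(y)=0$, then $(p+q)(y)=p(y)$.
\item If $s$ is orthogonal to $p$ and $q$, then it is orthogonal to $p+q$, and $(p+q)+s=p+(q+s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x,u,w$ be as in the definition, with $D$ containing $y$ and the bases. The values $p(y),q(y)$ determine the orbit of $uwy$, which gives $(a)$.

For $(b)$, we have $w\ind uy$, so $y\ind_uw$, and hence $x\ind_uy$. It remains to note that if $u$ realizes $p$ over $D$, and $x'<u$ with $x'\ind_uD$, then $x'$ also realizes $p$ over $D$. Indeed, $u$ is below $v$ (if $p=p_v$) or below realizations of the two summands of $p$, and is independent from $D$ over these. Choosing $x'$ independent from them over $u$, Lemma \ref{lem:prec}$(a)$ shows that $x'$ has the same properties.

For $(c)$, orthogonality follows from $(b)$. Let $uwz$ be generic for $p,q,s$ over $D$. Take $x<u,w$ with $x\ind_{uw}Dz$, and $x'<x,z$ with $x'\ind_{xz}Duw$. Then $x'$ realizes $(p+q)+s$ over $D$, and $x'\ind_{uwz}D$. Since $z\ind xuw$, we have $x'\ind_xuw$, so $x'<u,w,z$. This description is symmetric in $p,q,s$.
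\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary}, $(ii)\Rightarrow(iii)$]
By Lemma \ref{lem:prec}, $p_v$ is orthogonal to itself, and to $p_u$ if $u<v$. The multiples of $p_v$ are all based on $v$, so they form a finite semigroup. Fix $n\geq2$ such that $P_v=np_v$ satisfies $P_v+P_v=P_v$. The same $n$ works for all $v$, and $t=P_v(v)$ does not depend on $v$.

Let $u<v$. By Lemma \ref{lem:sum}, $P_u$ and $P_v$ are orthogonal, $P_u(u)=P_u(v)=t$, and $P_v(u)=0$. Therefore
\[
(P_u+P_v)(u)=P_u(u)\qquad\text{and}\qquad(P_u+P_v)(v)=(P_v+P_v)(v)=P_u(v).
\]
Both $P_u+P_v$ and $P_u$ are based on $uv$, and the language is binary, so they are equal. Put $Z_v=\{y\in\cP:P_v(y)=0\}$. These sets are uniformly definable over $B$, by $\aleph_0$-categoricity. By Lemma \ref{lem:sum}$(b)$, $Z_u\seq Z_v$. If $t\neq0$, then $u\in Z_v\setminus Z_u$, and an infinite $<$-increasing sequence gives the strict order property. So $t=0$.

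Realizing $P_v=p_v+(n-1)p_v$ over $v$, we now obtain $u<x<v$ with $u\ind v$. Since $uv\equiv vu$, there is also $y$ with $v<y<u$. Choose it with $x\ind_{uv}y$, and choose $x'\equiv_{uv}x$ with $x'\ind_{uv}xy$.

Let $z$ realize $p_x$ over all these tuples. By Lemma \ref{lem:prec}, $z<v$ and $z\ind u$. So $u\ind zv$, and $z\ind_vu$. We also have $z\ind_{uv}yx'$, and hence $z\ind_vyx'$. Thus
\[
p_x(y)=p_v(y)=e\qquad\text{and}\qquad p_x(x')=p_v(x')=0.
\]
Exchanging the roles of $u$ and $v$ gives $p_y(x)=e$. So $p_x$ and $p_y$ agree on $x$ and on $y$. Both are based on $xy$, so $p_x=p_y$. In the same way $p_{x'}=p_y$. Finally $e=p_{x'}(x')=p_x(x')=0$, which says that $a_1\ind a_2$.
\end{proof}

\begin{remark}\label{rem:push}
Theorem \ref{thm:binary} holds in every finite relational language if independent amalgams are pushouts for homomorphisms between members of $\cK$. Only $(ii)\Rightarrow(iii)$ needs a new argument. Let $(a_i)$ be the chain of a triple $abc$. The transitive closure of the orbit of $ab$ is definable, so by $(ii)$ there is a sequence $b=b_0,\ldots,b_m=a$, with $m>0$, whose consecutive pairs are in this orbit. By the pushout property, $a_i\mapsto b_i$ is a homomorphism. Since $a_0a_m\equiv ab$, exchanging $a$ and $b$ is a homomorphism. It is its own inverse, so $ab\equiv ba$.
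\end{remark}

\section{Metric Spaces with Forbidden Subspaces}\label{sec:metric}

We now prove Theorem \ref{thm:metric}. For necessity, suppose $d(x,y)=r$, and extend $x\mapsto y$ to an isometry $g$ of a finite space. If $g^{n+1}=1$, then the points $gx,\ldots,g^{n+1}x$ show that $r^*=d(y,x)\leq nr$. So assume from now on that every distance in $\cK$ satisfies this condition.

\begin{lemma}\label{lem:finite}
If $\cR$ is finite, then $\cK$ has the Hrushovski property.
\end{lemma}
\begin{proof}
The distances occurring in $\cK$ are closed under $\p$, so there is a largest one, $\infty$, and we may assume $\infty\neq0$. Attaching two spaces to the two points of a space with distance $\infty$ shows that their disjoint union at distance $\infty$ is in $\cK$. So $\cK$ is a \Fraisse\ class in a finite binary language. In its limit, define $X\ind_CY$ to mean that
\[
d(x,y)=\bigwedge_{z\in C}d(x,z)\p d(z,y)\qquad\text{for all }x\in X,\ y\in Y,
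\]
where the empty meet is $\infty$. If $X\ind_CY$ and $x\in X$, then for any $y'$ the meet of $d(x,z)\p d(z,y')$ over $z\in CY$ equals the meet over $z\in C$, by distributivity and the triangle inequality. This gives Definition \ref{def:sir}$(ii)$, and the other axioms are immediate.

To check reversibility, let $(a_t)$ be the chain of a triple, and put $r_{ij}=d(a_0^i,a_1^j)$, where superscripts denote coordinates. For each $m>0$, $r_{ij}$ is the meet of the sums $r_{i_0i_1}\p\cdots\p r_{i_{m-1}i_m}$ with $i_0=i$ and $i_m=j$. Choose $N$ with $r_{ll}^*\leq Nr_{ll}$ for all $l$. If $m$ is large, then in each such sum some index $l$ occurs $N+1$ times among $i_1,\ldots,i_{m-1}$. By the triangle inequality, the sum is at least
\[
r_{il}\p Nr_{ll}\p r_{lj}\ \geq\ d(a_2^i,a_3^l)\p d(a_3^l,a_0^l)\p d(a_0^l,a_1^j)\ \geq\ d(a_2^i,a_1^j)\ =\ r_{ji}^*.
\]
So $r_{ji}^*\leq r_{ij}$ for all $i,j$. Applying $^*$ gives equality, which says $a_0a_1\equiv a_1a_0$. Now apply Theorem \ref{thm:rev}.
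\end{proof}

The general case reduces to this one by a variant of the generalized Myhill--Nerode theorem \cite{EHR}. We use the following consequence of Nash-Williams' theory of better-quasi-orders.

\begin{fact}[\cite{NW}]\label{fact:NW}
Order the words over a finite alphabet by the (scattered) subword relation. Then the upward closed sets of words are well-quasi-ordered by reverse inclusion.
\end{fact}

\begin{lemma}\label{lem:quot}
Let $S\seq R$ be finite, contain $0$, and be closed under $^*$, and let $\cR_0$ be the substructure it generates. Then $\cR_0$ has a congruence of finite index in which each element of $S$ forms its own class, and each class has a least element.
\end{lemma}
\begin{proof}
Each element of $R_0$ is a finite meet of sums of elements of $S$, and deleting terms from a sum cannot increase it. So $R_0$ is well-quasi-ordered by Fact \ref{fact:NW}. Adjoin a formal top element $\top$. For $u,v\in R_0$ and $t\in R_0\cup\{\top\}$, put $F_{uvt}(x)=(u\p x\p v)\wedge t$. Let $x\sim x'$ if, for all $u,v,t$ and $s\in S$, the elements $F_{uvt}(x)$ and $F_{uvt}(x')$ agree on whether they are $\geq s$ and on whether they are $\leq s$.

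By distributivity, composing $F_{uvt}$ with $x\mapsto x\p w$, $w\p x$, or $x\wedge w$ gives a function of the same form. Also $F_{uvt}(x^*)=F_{v^*u^*t^*}(x)^*$. So $\sim$ is a congruence, and each $s\in S$ forms its own class. For each $s$, the sets of tuples $(x,u,v,t)$ with $F_{uvt}(x)\geq s$, and with $F_{uvt}(x)\not\leq s$, are upward closed in a well-quasi-order. So each is generated by finitely many tuples. The class of $x$ is determined by which first coordinates of these tuples are below $x$. Hence there are finitely many classes. Each is closed under $\wedge$ and well-founded, so has a least element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
Fix $A\in\cK$. Let $S$ consist of $0$ and the distances occurring in $A$ or in $\cF$, and let $\bar\cR$ be the finite quotient given by Lemma \ref{lem:quot}. An $\cR_0$-metric space has an image, which is an $\bar\cR$-metric space on the same set. Since elements of $S$ form their own classes, we may regard $A$ and the members of $\cF$ as $\bar\cR$-metric spaces, and a space is $\cF$-free exactly when its image is. Let $\bar\cK$ be the class of finite $\cF$-free $\bar\cR$-metric spaces.

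Given a finite connected graph with directed edges labeled in $\bar\cR$, compatibly with $^*$, replace each label by the least element of its class. Define the distance between two vertices as the meet of the sums along paths between them, and identify points at distance $0$. We call the resulting $\cR_0$-metric space the \emph{lift}. Its image is obtained by the same path construction in $\bar\cR$. In particular, a finite $\bar\cR$-metric space is the image of its lift, and each of its isometries is an isometry of the lift. So every distance in $\bar\cK$ is the image of a distance in $\cK$, and satisfies $r^*\leq nr$ for some $n$.

Next, $\bar\cK$ is closed under $\otimes$. Given $X,Y\in\bar\cK$ agreeing on $X\cap Y\neq\emptyset$, let $U$ be the lift of the union of the two labeled complete graphs. Its image is $X\otimes Y$. The subspaces $X',Y'$ of $U$ on $X$ and $Y$ have images $X$ and $Y$, so they are in $\cK$. Every path from $X$ to $Y$ passes through $X\cap Y$, so $U$ is the free amalgam of $X'$ and $Y'$ over that set. Thus $U\in\cK$, and $X\otimes Y\in\bar\cK$.

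By Lemma \ref{lem:finite}, there is $B\in\bar\cK$ containing $A$ in which all partial isometries of $A$ extend to isometries. The lift of $B$ belongs to $\cK$, contains $A$ as a subspace, and admits the same isometries.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} H. Abels and S. Holz, \emph{Higher generation by subgroups}, J. Algebra 160 (1993).
\bibitem{ABO} K. Auinger, J. Bitterlich, and M. Otto, \emph{Finite approximation of free groups I, II}, arXiv:2208.03273 and arXiv:2507.11685.
\bibitem{Con} G. Conant, \emph{Extending partial isometries of generalized metric spaces}, Fund. Math. 244 (2019).
\bibitem{EHR} A. Ehrenfeucht, D. Haussler, and G. Rozenberg, \emph{On regularity of context-free languages}, Theoret. Comput. Sci. 27 (1983).
\bibitem{Gav} F. Gavril, \emph{The intersection graphs of subtrees in trees are exactly the chordal graphs}, J. Combin. Theory Ser. B 16 (1974).
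\bibitem{HS} F. Haglund and J. \'Swi\k{a}tkowski, \emph{Separating quasi-convex subgroups in 7-systolic groups}, Groups Geom. Dyn. 2 (2008).
\bibitem{HL} B. Herwig and D. Lascar, \emph{Extending partial automorphisms and the profinite topology on free groups}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem{HO} I. Hodkinson and M. Otto, \emph{Finite conformal hypergraph covers and Gaifman cliques in finite structures}, Bull. Symbolic Logic 9 (2003).
\bibitem{Hru} E. Hrushovski, \emph{Extending partial isomorphisms of graphs}, Combinatorica 12 (1992).
\bibitem{HKN} J. Hubi\v{c}ka, M. Kone\v{c}n\'y, and J. Ne\v{s}et\v{r}il, \emph{All those EPPA classes (strengthenings of the Herwig--Lascar theorem)}, Trans. Amer. Math. Soc. 375 (2022).
\bibitem{JS} T. Januszkiewicz and J. \'Swi\k{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. 104 (2006).
\bibitem{KP} M. Kabil and M. Pouzet, \emph{Generalized metric spaces. Relations with graphs, ordered sets and automata: a survey}, arXiv:2002.03019.
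\bibitem{KR} A. S. Kechris and C. Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. Lond. Math. Soc. 94 (2007).
\bibitem{Kon} M. Kone\v{c}n\'y, \emph{Semigroup-valued metric spaces}, thesis, Charles University, arXiv:1810.08963.
\bibitem{NW} C. St. J. A. Nash-Williams, \emph{On better-quasi-ordering transfinite sequences}, Proc. Cambridge Philos. Soc. 64 (1968).
\bibitem{Ott1} M. Otto, \emph{Highly acyclic groups, hypergraph covers, and the guarded fragment}, J. ACM 59 (2012).
\bibitem{Ott2} M. Otto, \emph{Amalgamation and symmetry: from local to global consistency in the finite}, arXiv:1709.00031.
\bibitem{Sol} S. Solecki, \emph{Extending partial isometries}, Israel J. Math. 150 (2005).
\bibitem{TZ} K. Tent and M. Ziegler, \emph{On the isometry group of the Urysohn space}, J. Lond. Math. Soc. 87 (2013).
\bibitem{Wis} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.
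\end{thebibliography}

\end{document}
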